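# Lurie's ∞-operads and dendroidal ∞-operads: a proof by computing one free algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich and Moerdijk proved that Lurie's ∞-operads and complete dendroidal Segal spaces are equivalent as symmetric monoidal ∞-categories. We give a short proof. It rests on one statement: the free ∞-operad on a product of simplices of $\mathrm{Fin}_*$ is the strict Boardman–Vogt tensor product of the corresponding forests. We prove this by computing a single free algebra. No rectification theorem, model structure on algebras, shuffle of trees, or earlier comparison of models of ∞-operads is used.

## 1. Introduction

Let $\mathrm{LOp}$ be the ∞-category of Lurie's ∞-operads and $\mathrm{DOp}$ that of complete dendroidal Segal spaces. A simplex $A$ of $\mathrm{Fin}_*$ determines a forest $\omega A$. An ordinary operad $P$, for example the free operad on a forest, determines an ∞-operad $\ell P$.

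**Theorem A** (Hinich–Moerdijk [HM]). *The formulas*
$$\lambda(D)(A)=D(\omega A),\qquad \delta(L)(F)=\mathrm{Map}_{\mathrm{LOp}}(\ell F,L)$$
*define inverse equivalences of symmetric monoidal ∞-categories $\lambda:\mathrm{DOp}\rightleftarrows\mathrm{LOp}:\delta$.*

Nullary operations are allowed. The monoidal structure on $\mathrm{LOp}$ is Lurie's. The one on $\mathrm{DOp}$ is that of [HM], recalled in §5, and its existence is part of what we prove.

### Previous results

Heuts, Hinich and Moerdijk [HHM] compared the two models for operads without constants, including the tensor products on homotopy categories.

The equivalence of the underlying ∞-categories follows in general from Barwick [B] together with Chu, Haugseng and Heuts [CHH]. Barwick's step was simplified by Haugseng and Kock [HK], and extended to algebraic patterns by Blom, Loubaton and Ruit [BLR]. This route does not give the monoidal statement.

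Barkan and Steinebrunner [BS] gave a new construction of a tensor product on $\mathrm{LOp}$. They identify its binary product with Lurie's, but do not compare the symmetric monoidal structures.

The only proof of the full theorem that I know is that of [HM], which with its 2025 addendum remains the reference in recent work such as [ACP]. It uses:

1. a reconstruction theorem for ∞-operads from their categories of algebras;
2. the rectification theorem of Pavlov and Scholbach [PS];
3. three gluing arguments in model categories of algebras, for removing a level, cutting an edge, and tensoring with a forest;
4. the homotopy theory of shuffles of open trees from [HHM], and an extension of it to trees with nullary vertices.

### What is new

We replace all four ingredients by a direct proof of the following statement.

**Theorem B.** *Let $A^j:[n_j]\to\mathrm{Fin}_*$ be simplices, for $1\le j\le k$ with $k\geq 0$. The free ∞-operad on their smash product*
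$$[n_1]\times\dots\times[n_k]\longrightarrow\mathrm{Fin}_*$$
*is $\ell(\omega A^1\otimes_{BV}\dots\otimes_{BV}\omega A^k)$. Its spaces of operations are empty or contractible.*

The novelty is the proof, given in §3. An algebra over this free ∞-operad is a section of a fibration over a finite grid, so a free algebra can be built one grid point at a time. Each step takes a colimit over a punctured cube. That colimit is discrete because certain posets of subsets of $\{1,\dots,k\}$ have a largest element. Nullary vertices contribute empty products and need no separate treatment.

The case $k=1$ gives the equivalence of ∞-categories (§4). The general case gives both the existence of the monoidal structure on $\mathrm{DOp}$ and its agreement with Lurie's (§5).

Several ideas are borrowed. From [HM] come the functors $\lambda$ and $\delta$, the use of retracts of levelled forests, the idea of detecting operations in free algebras, and the formal outline of §4.2, §4.3 and the functor $\Upsilon$ in §5. No result of [HM] is assumed. Lemma 2 is the usual Reedy induction. Lemma 3 has a strict precursor in Bremner and Dotsenko [BD], who describe tensor products of one-coloured free operads without constants by rectangular subdivisions of a cube.

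## 2. Definitions and standard facts

We write $\mathcal S$ for spaces and $\mathcal P(-)$ for presheaves of spaces. We use basic ∞-category theory from [HTT] freely.

### 2.1. Lurie's operads

Write $I_*=I\sqcup\{*\}$. An ∞-operad is a functor $L\to\mathrm{Fin}_*$ with the following properties [HA, 2.1.1.10].

- **(O1)** Inert maps have cocartesian lifts.
- **(O2)** For $f:I_*\to J_*$, composition with the lifts $y\to y_j$ of the inert maps $\rho^j:J_*\to\{j\}_*$ gives an equivalence $\mathrm{Map}^f(x,y)\simeq\prod_j\mathrm{Map}^{\rho^jf}(x,y_j)$.
- **(O3)** Every finite family of colours $(y_j)$ arises in this way from an object $y$.

Morphisms in $\mathrm{LOp}$ are functors over $\mathrm{Fin}_*$ preserving the lifts in (O1). We write $L(x_1,\dots,x_n;y)$ for the spaces of operations.

Let $\mathbb F=\Delta_{/\mathrm{Fin}_*}$. We identify ∞-categories with complete Segal spaces [R, JT], and $\mathcal P(\Delta)_{/\mathrm{Fin}_*}$ with $\mathcal P(\mathbb F)$. Then $\mathrm{LOp}$ is a non-full subcategory of $\mathcal P(\mathbb F)$, with $L(A)=\mathrm{Map}_{/\mathrm{Fin}_*}(A,L)$. It contains all equivalences between its objects.

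An *ordinary operad* is a coloured symmetric operad $P$ in sets, and $\ell P$ is its category of operators. Every ∞-operad with discrete spaces of operations is equivalent to some $\ell P$.

Call an ordinary operad $R$ *rigid* if its only invertible unary operations are identities. The fibres of $\ell R$ then have no non-identity isomorphisms. So for an ordinary category $K$ over $\mathrm{Fin}_*$, the space $\mathrm{Map}_{/\mathrm{Fin}_*}(K,\ell R)$ is the set of functors over $\mathrm{Fin}_*$. In particular,
$$\mathrm{Map}_{\mathrm{LOp}}(\ell P,\ell R)=\mathrm{Hom}(P,R)\qquad (R\text{ rigid}).\tag{1}$$

We use five general facts from *Higher Algebra*. None of them concerns trees.

**(H1) Free operads** [HA, 2.1.4.6]. A small ∞-category $K$ over $\mathrm{Fin}_*$ has a map $K\to\mathrm{Fr}K$ to an ∞-operad such that
$$\mathrm{Map}_{\mathrm{LOp}}(\mathrm{Fr}K,L)\simeq\mathrm{Map}_{/\mathrm{Fin}_*}(K,L)$$
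for all $L$. It is the fibrant replacement of the preoperad $K^\flat$. Taking $L=\mathrm{Fun}([m],\mathcal S)^\times$ for all $m$ gives $\mathrm{Alg}_{\mathrm{Fr}K}(\mathcal S)\simeq\mathrm{Fun}_{/\mathrm{Fin}_*}(K,\mathcal S^\times)$, where $\times$ denotes the cartesian monoidal structure.

**(H2) Lurie's tensor product** [HA, 2.2.5.7, 2.2.5.13]. The ∞-category $\mathrm{LOp}$ is presentable and symmetric monoidal, and $\otimes$ preserves colimits in each variable. Maps $\bigotimes_j L_j\to L$ correspond, compatibly with composition, to *multifunctors*. These are functors $\prod_j L_j\to L$ over the smash product that send tuples of inert arrows to inert arrows. Since $\otimes$ is derived from the product of preoperads over the smash product, the map $\prod_j K_j\to\bigotimes_j\mathrm{Fr}K_j$ exhibits its target as $\mathrm{Fr}(\prod_j K_j)$.

**(H3) Free algebras** [HA, §3.1.3]. Let $C$ be a set mapping to the colours of an ∞-operad $Q$. Let $X\in\mathrm{Alg}_Q(\mathcal S)$ be free on one generator $g_c$ for each $c\in C$; that is, $X$ corepresents $Y\mapsto\prod_cY(c)$. Then $\varphi\mapsto\varphi(g_{x_1},\dots,g_{x_n})$ gives an equivalence
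$$\coprod_{n\ge0}\Big(\coprod_{x\in C^n}Q(x_1,\dots,x_n;y)\Big)_{h\Sigma_n}\simeq X(y).$$

**(H4) Coproducts** [HA, 2.2.3.6]. A finite coproduct of ∞-operads is formed by taking the disjoint union of their colours and of their operations. In particular, $\ell$ preserves finite coproducts.

**(H5) Envelopes and Day convolution** [HA, §2.2.4, §4.8.1]. An ∞-operad has a universal map to a symmetric monoidal ∞-category, its envelope, and this map is fully faithful. For a small symmetric monoidal $\mathcal V$, the Yoneda embedding $\mathcal V\to\mathcal P(\mathcal V)$ is the universal symmetric monoidal functor to a cocomplete ∞-category whose tensor product preserves colimits in each variable.

### 2.2. Forests

Trees are finite and rooted, and may have nullary vertices. A forest is a finite, possibly empty, disjoint union of trees. We identify a forest with the ordinary operad whose colours are its edges and which is freely generated by its vertices. Forests form a full subcategory $\Phi$ of ordinary operads. The linear trees give an embedding $\iota:\Delta\to\Phi$, and $\eta=\iota[0]$ is the single edge.

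The reflective subcategory $\mathrm{DOp}\subset\mathcal P(\Phi)$ consists of the presheaves $D$ with these properties.

- **(D1)** If an inner edge $d$ cuts a tree $T$ into an upper part $T_d$ and a lower part $T^d$, then $D(T)\simeq D(T_d)\times_{D(d)}D(T^d)$.
- **(D2)** $\iota^*D$ is a complete Segal space.
- **(D3)** $D$ takes finite disjoint unions to products.

For a simplex $A=(A_{0*}\to\dots\to A_{n*})$, the forest $\omega A$ has edge set $\coprod_m A_m$. Each $a\in A_m$ with $m>0$ is the output of one vertex, whose inputs are the preimages of $a$ in $A_{m-1}$. A lift of $A$ to $\ell P$ consists of a colour for each edge and a matching operation for each vertex. Thus
$$\mathrm{Hom}(\omega A,P)=\{\text{lifts of }A\text{ to }\ell P\}.\tag{2}$$
This determines $\omega:\mathbb F\to\Phi$ on morphisms. It also gives a lift $s_A:A\to\ell\omega A$, natural in $A$.

A *subdivision* of a forest $F$ is obtained by inserting unary vertices into its edges. It has a *collapse* map to $F$, which sends the new vertices to identities. Choosing one segment of each subdivided edge determines a section of the collapse.

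**Lemma 1.** *Every forest $F$ has a subdivision of the form $\omega A$, and so is a retract of $\omega A$.*

*Proof.* Number the vertices $1,\dots,n$ so that the numbers increase towards the roots. For an edge $e$, let $t(e)$ be the number of the vertex above it, or $0$ if $e$ is a leaf. Let $b(e)$ be the number of the vertex below it, or $n+1$ if $e$ is a root. Put
$$A_m=\{e: t(e)\le m<b(e)\}.$$
Let $A_{m-1}\to A_m$ send the inputs of vertex $m$ to its output and fix all other edges. Then $\omega A$ is $F$ with each edge $e$ divided into $b(e)-t(e)$ segments. ∎

### 2.3. The strict tensor product of forests

Let $F_1,\dots,F_k$ be forests, and let $C$ be the set of tuples $y=(y_1,\dots,y_k)$ with $y_j$ an edge of $F_j$. Write $x\le y$ if each $y_j$ lies on the path from $x_j$ to its root. This is a partial order on $C$.

Let $V(y)$ be the set of $j$ such that $y_j$ is the output of a vertex. For $J\subseteq V(y)$, let $\mathrm{in}_J(y)$ be the set of tuples obtained from $y$ by replacing $y_j$, for every $j\in J$, by an input of that vertex. Two properties are immediate.

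- **(a)** For disjoint $J,J'\subseteq V(y)$, we have $\mathrm{in}_{J\cup J'}(y)=\coprod_{z\in\mathrm{in}_J(y)}\mathrm{in}_{J'}(z)$.
- **(b)** For each $x\in C$ there is at most one $z\in\mathrm{in}_J(y)$ with $x\le z$.

The Boardman–Vogt product $F_1\otimes_{BV}\dots\otimes_{BV}F_k$ has colour set $C$. It has generators $v_j(y):\mathrm{in}_{\{j\}}(y)\to y$ for $j\in V(y)$, subject to the interchange relations
$$v_i(y)\circ\big(v_j(z)\big)_{z\in\mathrm{in}_{\{i\}}(y)}=v_j(y)\circ\big(v_i(z)\big)_{z\in\mathrm{in}_{\{j\}}(y)}\tag{3}$$
for distinct $i,j\in V(y)$. Both sides have inputs indexed by $\mathrm{in}_{\{i,j\}}(y)$. This is the usual presentation [MW], since interchange for generators implies interchange for their composites. The inputs of a generator are strictly smaller than its output, so this operad is rigid.

## 3. Proof of Theorem B

Put $K=\prod_j[n_j]$ and $A_p=\prod_jA^j_{p_j}$, so that the smash product sends $p\in K$ to $(A_p)_*$. Put
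$$Q=\mathrm{Fr}K,\qquad P=\omega A^1\otimes_{BV}\dots\otimes_{BV}\omega A^k.$$
In the notation of §2.3 we have $C=\coprod_pA_p$. For $y\in A_p$ we have $V(y)=\{j:p_j>0\}$. The set $\mathrm{in}_J(y)$ is the preimage of $y$ in $A_{p-e_J}$, where $e_J$ is the indicator vector of $J$.

The category $K$ is generated by its unit steps, subject to commutativity of its unit squares. For an ordinary operad $R$, a functor $K\to\ell R$ over $\mathrm{Fin}_*$ therefore consists of a colour for each $y\in C$ and an operation for each $v_j(y)$, subject to (3). Hence
$$\mathrm{Hom}(P,R)=\{\text{functors }K\to\ell R\text{ over }\mathrm{Fin}_*\}.\tag{4}$$
The identity of $P$ gives a functor $s:K\to\ell P$, and so a map $Q\to\ell P$. We show that this map is an equivalence.

Through $K\to Q$, each element of $C$ gives a colour of $Q$. Let $X$ be the free $Q$-algebra on one generator $g_y$ for each $y\in C$. For $J\subseteq V(y)$ put
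$$X_J(y)=\prod_{z\in\mathrm{in}_J(y)}X(z),$$
so that $X_\emptyset(y)=X(y)$. The algebra structure gives a cube of maps $X_{J'}(y)\to X_J(y)$ for $J\subseteq J'$.

**Lemma 2.** *The generator and the structure maps give an equivalence*
$$\{g_y\}\ \sqcup\ \operatorname*{colim}_{\emptyset\ne J\subseteq V(y)}X_J(y)\ \simeq\ X(y).$$

*Proof.* Let $E\to K$ be the pullback of $\mathcal S^\times\to\mathrm{Fin}_*$. It is a cocartesian fibration with fibres $E_p=\mathcal S^{A_p}$, and its transport functors $(q\to p)_!$ take products over preimages. For $K'\subseteq K$, let $\Gamma(K')$ be the ∞-category of all sections over $K'$. By (H1), $\mathrm{Alg}_Q(\mathcal S)\simeq\Gamma(K)$.

Let $K'$ be downward closed and let $p$ be a maximal element of $K'$. For $Y\in\Gamma(K'\setminus p)$ put
$$\partial_pY=\operatorname*{colim}_{q<p}\,(q\to p)_!Y_q\ \in E_p.$$
The nerve of $K'$ is obtained from that of $K'\setminus p$ by attaching a cone on $K_{<p}$. Also, transport to $p$ is left adjoint to the inclusion $E_p\to E|_{K_{\le p}}$. It follows that $\Gamma(K')$ is the comma ∞-category of triples
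$$\big(Y\in\Gamma(K'\setminus p),\ \ Y_p\in E_p,\ \ \partial_pY\to Y_p\big).$$
In particular,
$$\mathrm{Map}_{\Gamma(K')}(Z,Y)\simeq\mathrm{Map}_{\Gamma(K'\setminus p)}(Z,Y)\times_{\mathrm{Map}(\partial_pZ,Y_p)}\mathrm{Map}(Z_p,Y_p).$$

Build a section $Z$ one point at a time by setting $Z_p=1\sqcup\partial_pZ$, where $1$ is the terminal object of $E_p$. By the last formula, adding $p$ multiplies the space of maps $Z\to Y$ by $\prod_{y\in A_p}Y(y)$. So $Z$ corepresents $Y\mapsto\prod_{y\in C}Y(y)$, and $Z\simeq X$.

Finally, the points $p-e_J$ with $J\neq\emptyset$ are cofinal in $K_{<p}$. Indeed, for $q<p$ there is a least such point that is $\ge q$, given by $J=\{j:q_j<p_j\}$. So $(\partial_pX)(y)$ is the stated colimit. ∎

For $k=1$ the lemma says that $X(y)=\{g_y\}$ at a leaf, and that $X(y)=\{g_y\}\sqcup\prod_zX(z)$ at the output of a vertex with inputs $z$. This is the familiar recursion for subtrees with root $y$. A subtree is determined by its root and its leaves, and the next lemma generalizes this fact.

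Let $M$ be the ordinary free commutative monoid on $C$. It is a $Q$-algebra in which every operation acts by addition. Let $w:X\to M$ be the algebra map with $w(g_y)=y$. For $y\in C$ and $m\in M$, put
$$H(y,m)=\{j\in V(y):\ x_j\ne y_j\text{ for every }x\text{ occurring in }m\}.$$
One can picture $y$ as a box and $m$ as a family of smaller boxes in it. Then $H(y,m)$ is the set of directions in which $y$ can be cut without cutting a box of $m$.

**Lemma 3.** *For every $y\in C$:*

1. *The map $w:X(y)\to M$ is a monomorphism, that is, its fibres are empty or contractible.*
2. *Every $m$ in its image is a sum of distinct elements $x\le y$.*
3. *Every $m$ in its image is also in the image of $X_J(y)\to X(y)\to M$, for every $J\subseteq H(y,m)$.*

*Proof.* We use induction on $y$ in the finite poset $C$.

Let $\emptyset\ne J\subseteq V(y)$. Since $w$ is an algebra map, the map $X_J(y)\to M$ is $(\xi_z)\mapsto\sum_zw(\xi_z)$. By (b) and statement 2 for the elements $z$, the summand $w(\xi_z)$ is recovered from the sum as its part consisting of elements $\le z$. By statement 1 for the elements $z$, the map $X_J(y)\to M$ is therefore a monomorphism. We regard $X_J(y)$ as a subset of $M$. Its elements are sums of distinct elements $x\le y$.

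Fix $m\in M$ and put $H=H(y,m)$. We claim that, for $J\neq\emptyset$,
$$m\in X_J(y)\quad\Longrightarrow\quad J\subseteq H\ \text{ and }\ m\in X_H(y).\tag{5}$$
Write $m=\sum_zm_z$, where $z\in\mathrm{in}_J(y)$ and $m_z\in X(z)$. Each $x$ occurring in $m$ satisfies $x\le z$ for some such $z$, so $x_j\ne y_j$ for $j\in J$. Thus $J\subseteq H$. For $j\in H\setminus J$ we have $z_j=y_j$, so $H\setminus J\subseteq H(z,m_z)$. Statement 3 for $z$ gives $m_z\in X_{H\setminus J}(z)$. Summing over $z$ and using (a) gives $m\in X_H(y)$. This proves (5).

Colimits of spaces commute with pullback. So the fibre over $m$ of
$$\operatorname*{colim}_{J\ne\emptyset}X_J(y)\to M$$
is the classifying space of the poset $\{J\ne\emptyset: m\in X_J(y)\}$. By (5), this poset is empty or has largest element $H$. The fibre is therefore empty or contractible. It is empty for $m=y$, because $H(y,y)=\emptyset$. By Lemma 2, statements 1 and 2 follow.

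Statement 3 is trivial for $m=y$. Any other $m$ in the image lies in $X_H(y)$ by (5), and $X_H(y)$ maps to $X_J(y)$ over $M$ for every $J\subseteq H$. ∎

*End of the proof of Theorem B.* The functor $K\to Q$ lands in the full suboperad on the colours coming from $C$. By the universal property, the identity of $Q$ factors through that suboperad. So every colour of $Q$ is equivalent to one from $C$.

Let $x\in C^n$ and $y\in C$. By (H3), the fibre of $w:X(y)\to M$ over $x_1+\dots+x_n$ is $Q(x;y)_{hG}$, where $G\subseteq\Sigma_n$ is the stabilizer of $x$. Suppose $Q(x;y)$ is nonempty. By Lemma 3(2), the $x_i$ are distinct and $\le y$. Hence $G$ is trivial, and $Q(x;y)$ is contractible by Lemma 3(1).

Thus $Q\simeq\ell O$ for an ordinary operad $O$ with colour set $C$. It has at most one unary operation $x\to y$, and has one only if $x\le y$, so it is rigid. By (1), the map $Q\to\ell P$ comes from a map $O\to P$. For every rigid $R$, formulas (1) and (4) and fact (H1) show that the induced map
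$$\mathrm{Hom}(P,R)\longrightarrow\mathrm{Hom}(O,R)\simeq\mathrm{Map}_{/\mathrm{Fin}_*}(K,\ell R)$$
is a bijection. Since $O$ and $P$ are both rigid, $O\to P$ is an isomorphism by the Yoneda lemma. ∎

## 4. The equivalence of ∞-categories

For $k=1$, Theorem B says that restriction along $s_A$ is an equivalence
$$\mathrm{Map}_{\mathrm{LOp}}(\ell\omega A,L)\xrightarrow{\ \sim\ }L(A).\tag{6}$$
In other words, $\omega^*\delta L\simeq L$ in $\mathcal P(\mathbb F)$, naturally in $L\in\mathrm{LOp}$.

### 4.1. The presheaf $D=\delta L$ lies in DOp

Condition (D3) follows from (H4). By (6), $\iota^*D$ is the fibre of $L$ over a one-element set, which gives (D2).

For (D1), apply the construction of Lemma 1 to $T$, giving the vertices of $T_d$ the numbers $1,\dots,m$. Then $A_m$ is the set $\{d\}\sqcup U$ of leaves of $T^d$. The forests $\omega(A_{\le m})$ and $\omega(A_{\ge m})$ are subdivisions of $T_d\sqcup U$ and $T^d$. Choose a section $T\to\omega A$ of the collapse that sends each edge in $A_m$ to its segment at level $m$. The section and the collapse exhibit the left square below as a retract of the right one:
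$$\begin{array}{ccc}\{d\}\sqcup U&\to&T_d\sqcup U\\ \downarrow&&\downarrow\\ T^d&\to&T\end{array}
\qquad\qquad
\begin{array}{ccc}\omega(A_m)&\to&\omega(A_{\le m})\\ \downarrow&&\downarrow\\ \omega(A_{\ge m})&\to&\omega A.\end{array}$$
By (6) and the Segal condition for $L$, the presheaf $D$ takes the right square to a pullback. It therefore takes the left square to a pullback. By (D3), $D(T_d\sqcup U)\to D(\{d\}\sqcup U)$ is a base change of $D(T_d)\to D(d)$. Pasting the two pullbacks gives (D1).

### 4.2. The presheaf $\lambda D=\omega^*D$ lies in LOp

Let $D\in\mathrm{DOp}$. Let $D(x_1,\dots,x_n;y)$ be the fibre of the value of $D$ on a corolla over the indicated labelling of its edges by points of $D(\eta)$. By (D1) and (D3), the fibre of $D(F)$ over a labelling of all the edges of $F$ is the product of these spaces over the vertices of $F$.

Every vertex of $\omega A$ comes from exactly one arrow $A_{m-1*}\to A_{m*}$. Hence $\omega^*D$ is a Segal space over $\mathrm{Fin}_*$. Its fibre over $I_*$ is $(\iota^*D)^I$, which is complete.

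A Segal space $Z$ with complete fibres over a complete Segal space $B$ is itself complete. Indeed, let $N$ be the nerve of the free-living isomorphism. Then $\mathrm{Map}(N,Z)\to Z_0$ is a fibrewise equivalence over $\mathrm{Map}(N,B)\simeq B_0$.

So $\omega^*D$ is an ∞-category over $\mathrm{Fin}_*$. Its objects over $I_*$ are the tuples $x\in D(\eta)^I$, and for $f:I_*\to J_*$ we have
$$\mathrm{Map}^f(x,y)\simeq\prod_{j\in J}D(x|_{f^{-1}(j)};y_j).\tag{7}$$

If $f$ is inert, regard $J$ as a subset of $I$. Then $\omega(f)$ is a subdivision of the forest with edge set $I$ and no vertices. Pulling $x$ back along the collapse gives an arrow $\bar f_x:x\to x|_J$ over $f$. Now consider a composable pair $(f,g)$.

- **If $f$ is inert**, then $\omega(f,g)$ is a subdivision of $\omega(gf)$. Pull $\psi\in\mathrm{Map}^{gf}(x,z)$ back along the collapse. This gives a 2-simplex $\psi\simeq\psi'\circ\bar f_x$, naturally in $\psi$, where $\psi'$ is the restriction of $\psi$ to $\omega(g)\subseteq\omega(gf)$. By (7), $\psi\mapsto\psi'$ is an equivalence. Hence precomposition with $\bar f_x$ is an equivalence for every $g$, and $\bar f_x$ is cocartesian. This proves (O1) and (O3).
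- **If $g$ is inert**, then $\omega(f,g)$ is a subdivision of $\omega(f)$. Pulling back along the collapse shows in the same way that postcomposition with $\bar g_y$ is the projection of (7) onto the factors retained by $g$. Taking $g=\rho^j$ proves (O2).

A map $D\to D'$ preserves the arrows $\bar f_x$. Thus $\omega^*$ restricts to a functor $\lambda:\mathrm{DOp}\to\mathrm{LOp}$.

### 4.3. The functors are inverse

Formula (6) gives $\lambda\delta\simeq\mathrm{id}$, since $\mathrm{LOp}\subset\mathcal P(\mathbb F)$ contains all equivalences between its objects.

By (1), the presheaf represented by a forest $F$ is $\delta\ell F$, so it lies in $\mathrm{DOp}$. By (2), $\lambda F=\ell F$. The functor $\lambda$ therefore gives a map
$$D(F)=\mathrm{Map}(F,D)\longrightarrow\mathrm{Map}_{\mathrm{LOp}}(\ell F,\lambda D)=(\delta\lambda D)(F),$$
natural in $F$ and $D$.

Take $F=\omega A$. The composite of this map with the equivalence (6) is the identity of $D(\omega A)$, because $s_A$ corresponds to the identity of $\omega A$. So the map is an equivalence for $F=\omega A$. By Lemma 1 it is an equivalence for all $F$. Hence $\mathrm{id}\simeq\delta\lambda$. ∎

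In particular, $\delta:\mathrm{LOp}\to\mathcal P(\Phi)$ is fully faithful. Its left adjoint $\ell_!$, the colimit-preserving extension of $\ell|_\Phi$, is the reflection $\mathcal P(\Phi)\to\mathrm{DOp}$ followed by $\lambda$.

## 5. The symmetric monoidal equivalence

### 5.1. The dendroidal tensor product

We recall the definition from [HM, §5]. An *anti-operad* is an ∞-category over $\mathrm{Fin}_*^{\mathrm{op}}$ whose opposite is an ∞-operad. A symmetric monoidal ∞-category $\mathcal V$ is encoded by its cartesian fibration ${}^\otimes\mathcal V\to\mathrm{Fin}_*^{\mathrm{op}}$. This is an anti-operad with spaces of operations $\mathrm{Map}(v,v_1\otimes\dots\otimes v_k)$. An equivalence between two such anti-operads is the same as a symmetric monoidal equivalence.

Forests span a full sub-anti-operad ${}^\otimes\Phi$ of ordinary operads with $\otimes_{BV}$. Let $u:{}^\otimes\Phi\to{}^\otimes\widehat\Phi$ be its envelope, given by the dual of (H5), and equip $\mathcal P(\widehat\Phi)$ with Day convolution. The functor $u_!:\mathcal P(\Phi)\to\mathcal P(\widehat\Phi)$ is fully faithful. Its image spans a full sub-anti-operad ${}^\otimes\mathcal P(\Phi)$ of ${}^\otimes\mathcal P(\widehat\Phi)$.

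Since $u_!$ has a right adjoint $u^*$, the projection ${}^\otimes\mathcal P(\Phi)\to\mathrm{Fin}_*^{\mathrm{op}}$ is a locally cartesian fibration. Its locally cartesian arrows are the composites of a counit $u_!u^*Z\to Z$, taken componentwise, with a cartesian arrow of ${}^\otimes\mathcal P(\widehat\Phi)$. The resulting multiple tensor products are
$$(G_1,\dots,G_k)\longmapsto u^*(u_!G_1\otimes\dots\otimes u_!G_k).$$
They preserve colimits in each variable and send forests to the nerve of their Boardman–Vogt product, as in [MW].

Let $W$ consist of the arrows in the fibres $\mathcal P(\Phi)^I$ whose components are inverted by the reflection to $\mathrm{DOp}$. By definition,
$${}^\otimes\mathrm{DOp}={}^\otimes\mathcal P(\Phi)[W^{-1}].$$
We do not assume that this defines a symmetric monoidal structure. We will identify it directly with ${}^\otimes\mathrm{LOp}$.

### 5.2. Tensor products of forests

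For ordinary operads $P_j$ there is a canonical multifunctor
$$\ell P_1\times\dots\times\ell P_k\to\ell(P_1\otimes_{BV}\dots\otimes_{BV}P_k).$$
It sends families of colours to the family of all their tuples. It sends operations $\varphi_1,\dots,\varphi_k$ to the composite that applies $\varphi_j$ in the $j$-th coordinate, where the order is irrelevant by interchange.

These multifunctors are natural and compatible with permuting and regrouping the factors. By (H2), they give maps
$$\mu:\ell P_1\otimes\dots\otimes\ell P_k\to\ell(P_1\otimes_{BV}\dots\otimes_{BV}P_k)$$
that make $\ell$ a lax symmetric monoidal functor to the homotopy category of $\mathrm{LOp}$.

**Lemma 4.** *The map $\mu$ is an equivalence when all the $P_j$ are forests. Consequently $\ell$ extends to a fully faithful map of anti-operads ${}^\otimes\Phi\to{}^\otimes\mathrm{LOp}$.*

*Proof.* First let $P_j=\omega A^j$, and put $K=\prod_j[n_j]$. By (6) and (H2), the functors $s_{A^j}$ exhibit the source of $\mu$ as $\mathrm{Fr}K$. The restriction of $\mu$ to $K$ is the functor $s$ of §3. So $\mu$ is an equivalence by Theorem B. For general forests, Lemma 1 makes $\mu$ a retract of such an equivalence.

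Tensor products of forests are rigid, so $\mu$ and (1) give
$$\mathrm{Hom}(F,\ F_1\otimes_{BV}\dots\otimes_{BV}F_k)\simeq\mathrm{Map}_{\mathrm{LOp}}(\ell F,\ \ell F_1\otimes\dots\otimes\ell F_k).\tag{8}$$
Thus the full sub-anti-operad of ${}^\otimes\mathrm{LOp}$ on the objects $\ell F$ has discrete mapping spaces, and there are no higher coherences to check. The bijections (8) respect identities, permutations and composition because $\mu$ is a lax symmetric monoidal structure. ∎

### 5.3. Fibrewise localization

The following formal lemma is well known for (co)cartesian fibrations [K, Tag 02LW]. The locally cartesian case is implicit in [HM, §5] and, to my knowledge, is the subject of its addendum. We include a proof.

**Lemma 5.** *Let $\Lambda:\mathcal X\to\mathcal Y$ be a functor over $B$ between locally cartesian fibrations, preserving locally cartesian arrows. Suppose each $\Lambda_b:\mathcal X_b\to\mathcal Y_b$ is a localization at a class $W_b$. Then $\Lambda$ is a localization at $W=\bigcup_bW_b$.*

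*Proof.* Work in a universe in which these ∞-categories are small. For $y\in\mathcal Y_b$, the functor of comma categories
$$(y\downarrow\Lambda_b)\longrightarrow(y\downarrow\Lambda)$$
has a right adjoint. Given $\varphi:y\to\Lambda x$, take a locally cartesian arrow $x'\to x$ over the image of $\varphi$ in $B$. Its image $\Lambda x'\to\Lambda x$ is locally cartesian, so $\varphi$ factors uniquely through an arrow $y\to\Lambda x'$ of $\mathcal Y_b$. The universal properties of these two locally cartesian arrows show that this is the value of the right adjoint.

The left Kan extension of a presheaf $G$ on $\mathcal X$ is $(\Lambda_!G)(y)=\operatorname{colim}_{(y\downarrow\Lambda)^{\mathrm{op}}}G$. The opposite of a left adjoint is cofinal, so
$$(\Lambda_b)_!(G|_{\mathcal X_b})\simeq(\Lambda_!G)|_{\mathcal Y_b}.$$
The unit and counit of $\Lambda_!\dashv\Lambda^*$ therefore restrict to those of the fibres. Hence the counit is an equivalence, and the unit is an equivalence on presheaves that invert $W$.

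So $\mathcal X[W^{-1}]\to\mathcal Y$ induces an equivalence of presheaf categories, and is therefore fully faithful. It is essentially surjective because each $\Lambda_b$ is. ∎

### 5.4. End of the proof of Theorem A

By (H5) and (H2), the map of Lemma 4 extends to a colimit-preserving symmetric monoidal functor $\Upsilon:\mathcal P(\widehat\Phi)\to\mathrm{LOp}$. Restricting it gives a map of anti-operads
$$\Lambda:{}^\otimes\mathcal P(\Phi)\to{}^\otimes\mathrm{LOp}.$$
Its underlying functor is $\Upsilon u_!=\ell_!$. By §4.3, on each fibre $\Lambda$ is the localization at the arrows of $W$ in that fibre.

We claim that $\Lambda$ preserves locally cartesian arrows. Since $\Upsilon$ preserves cartesian arrows, we must show that it inverts the counit $u_!u^*Z\to Z$ for $Z=u_!G_1\otimes\dots\otimes u_!G_k$ and $k\ge0$. All the functors involved preserve colimits in each $G_j$, so we may assume that $G_j$ is a forest $F_j$.

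The map in question is $\ell_!u^*Z\to\Upsilon Z$. Its adjoint $u^*Z\to\delta\Upsilon Z$, evaluated at a forest $F$, is the map
$$\mathrm{Map}(uF,Z)\to\mathrm{Map}_{\mathrm{LOp}}(\ell F,\Upsilon Z)$$
induced by $\Upsilon$. This is exactly the equivalence (8). So the map in question is identified with the counit $\ell_!\delta\Upsilon Z\to\Upsilon Z$. That counit is an equivalence because $\delta$ is fully faithful. This proves the claim.

By Lemma 5, $\Lambda$ induces an equivalence
$${}^\otimes\mathrm{DOp}={}^\otimes\mathcal P(\Phi)[W^{-1}]\xrightarrow{\ \sim\ }{}^\otimes\mathrm{LOp}$$
over $\mathrm{Fin}_*^{\mathrm{op}}$. Hence ${}^\otimes\mathrm{DOp}$ is the anti-operad of a symmetric monoidal ∞-category, and the localization functor preserves all multiple tensor products. By the description of $\ell_!$ in §4.3, the underlying ∞-category is $\mathrm{DOp}$ and the underlying functor of the equivalence is $\lambda$. Thus $\lambda$ is a symmetric monoidal equivalence, and so is its inverse $\delta$. ∎

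## References

- **[ACP]** K. Arakawa, V. Carmona, F. Pratali, *Relative dendroidal Rezk nerve and applications*, arXiv:2606.11895.
- **[B]** C. Barwick, *From operator categories to higher operads*, Geom. Topol. 22 (2018).
- **[BD]** M. Bremner, V. Dotsenko, *Boardman–Vogt tensor products of absolutely free operads*, arXiv:1705.04573.
- **[BLR]** T. Blom, F. Loubaton, J. Ruit, *Day convolution for algebraic patterns*, arXiv:2603.29815.
- **[BS]** S. Barkan, J. Steinebrunner, *Segalification and the Boardman–Vogt tensor product*, arXiv:2301.08650.
- **[CHH]** H. Chu, R. Haugseng, G. Heuts, *Two models for the homotopy theory of ∞-operads*, J. Topol. 11 (2018); arXiv:1606.03826.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HHM]** G. Heuts, V. Hinich, I. Moerdijk, *On the equivalence between Lurie's model and the dendroidal model for infinity-operads*, Adv. Math. 302 (2016), 869–1043.
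- **[HK]** R. Haugseng, J. Kock, *∞-operads as symmetric monoidal ∞-categories*, arXiv:2106.12975.
- **[HM]** V. Hinich, I. Moerdijk, *On the equivalence of Lurie's ∞-operads and dendroidal ∞-operads*, J. Topol. 17 (2024); arXiv:2206.14033. Addendum, 2025, as cited in [ACP, §1.1].
- **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.
- **[JT]** A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- **[K]** J. Lurie, *Kerodon*, kerodon.net.
- **[MW]** I. Moerdijk, I. Weiss, *Dendroidal sets*, Algebr. Geom. Topol. 7 (2007).
- **[PS]** D. Pavlov, J. Scholbach, *Admissibility and rectification of colored symmetric operads*, arXiv:1410.5675.
- **[R]** C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
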